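# QCD corrections beyond NLO to $J/\psi$ and $\Upsilon$ production at small transverse momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form all power-enhanced terms of the next-to-next-to-leading order (NNLO) cross section for color-singlet $^3S_1$ hadroproduction, at small $p_T$ and at the partonic threshold. As $p_T\to0$ the NLO spectrum tends to $-\infty$ like $\ln^3 p_T$. At NNLO it acquires positive singularities $m/p_T$ and $\sqrt{m/p_T}$, which dominate every Sudakov logarithm. They arise from Coulomb exchange around the emission of a soft gluon. We sum the leading singularities to all orders. For a Coulombic bound state the resulting spectrum is non-negative and finite down to $p_T=0$.

**1.** The production of $J/\psi$ and $\Upsilon$ in hadron collisions is a central test of non-relativistic QCD (NRQCD) [1]. The first term of the velocity expansion is the color-singlet $^3S_1$ channel, whose NLO correction was computed by Campbell, Maltoni and Tramontano [2]. They found fixed order to be unreliable at low $p_T$, imposed $p_T>3$ GeV, and left the treatment of soft radiation open.

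The NLO result has since been extended to polarization and to integrated yields [3], and the spectrum is known to turn negative at low $p_T$ [4]. Beyond NLO there are real-emission approximations designed for large $p_T$ [5]. Sudakov resummation has been carried out for the octet channels [6], and high-energy resummation for related processes [7]. Complete NNLO results now exist for pseudoscalar hadroproduction [8] and for $\Upsilon$ decays [9]. To our knowledge, no two-loop contribution to $^3S_1$ hadroproduction has been calculated.

In this Letter we determine the NNLO cross section at small $p_T$, two-loop corrections included, up to terms that grow only logarithmically. We also find the leading NLO logarithm and sum the leading powers to all orders. The results are Eqs. (22)–(26).

Several ingredients come from earlier work. Manohar and Ruiz-Femenía [10] described the soft photons of orthopositronium decay by dipole transitions and a Coulomb Green function. Voloshin [11] identified the expansion parameter $\alpha\sqrt{m/\omega}$, which was later recovered from the threshold expansion [12]. Gluonic dipole transitions with an interacting octet pair were studied in Refs. [13]. The strategy of obtaining singular NNLO terms from soft–Coulomb factorization was developed for top pairs [14]. What we add is the fixed-order structure of the singlet hadroproduction coefficient. In particular, its $\sqrt{m/p_T}$ term requires a rescattering phase that involves the incoming gluons.

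**2.** Let $m$ be the pole mass, $M=2m$ and $N=3$, and denote the quarkonium by $\mathcal Q$. The Born cross section for $gg\to\mathcal Qg$ is [15]

$$
\frac{d\hat\sigma}{d\hat t}=\frac{\sigma_0M^8}{2\hat s^2}\,
\frac{\hat s^2(\hat s-M^2)^2+\hat t^2(\hat t-M^2)^2+\hat u^2(\hat u-M^2)^2}{(\hat s-M^2)^2(\hat t-M^2)^2(\hat u-M^2)^2},
\qquad
\sigma_0=\frac{20\pi^2\alpha_S^3\langle\mathcal O_1^{\mathcal Q}(^3S_1)\rangle}{81M^7}.
\tag{1}
$$

In the $\mathcal Q$ rest frame, let the final gluon have energy $\omega$ and angle $\theta$ to the beam axis $\hat{\mathbf z}$. For $\omega\ll m$ we write $d\hat\sigma/d\hat t=\sigma_0W/4$. Equation (1) gives $W=3+\cos^2\theta$. The hadronic spectrum is

$$
\frac{d\sigma}{dy\,dp_T^2}=\int d\eta\;x_1g(x_1)\,x_2g(x_2)\,\frac{d\hat\sigma}{d\hat t},
\qquad \omega=p_T\cosh\eta,\quad\cos\theta=\tanh\eta .
\tag{2}
$$

At Born level the integrand has a plateau of length $L=\ln(M^2/p_T^2)$. Terms with inverse powers of $\omega$ are instead dominated by $\eta=O(1)$, where $x_{1,2}=Me^{\pm y}/\sqrt S$.

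Before it radiates, the pair lies an energy $\omega$ above threshold and its quarks have velocity $\lambda=\sqrt{\omega/m}$. We expand in $\lambda$ by regions [16], using potential NRQCD [17]. Besides hard and collinear momenta there are soft ($l\sim m\lambda$), potential ($l^0\sim m\lambda^2$, $|\mathbf l|\sim m\lambda$) and ultrasoft ($l\sim m\lambda^2$) momenta. Three counting rules organize the expansion.

(a) Charge conjugation forbids $gg\to{}^3S_1^{[1]}$, and eikonal gluons cannot turn an octet into a singlet. There is therefore no $1/p_T^2$ term. A $P$-wave production vertex costs $\lambda$, an electric dipole vertex $\mathbf r\cdot g\mathbf E$ costs $\lambda$, and a spin flip costs $\lambda^2$. The leading paths are $^1S_0^{[8]}$ followed by a magnetic transition (M), and $^3P_J^{[8]}$ followed by an electric one (E). A third path, $^3S_1^{[8]}$ followed by two electric transitions, first appears at NLO in the $q\bar q$ channel.

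(b) Each Coulomb exchange gives $\alpha_S/\lambda$. Any other loop, or any additional real parton, gives at most $\alpha_S$ times logarithms.

(c) The multipole and velocity expansions proceed in steps of $\lambda^2$. Indeed, the relative motion starts at $\mathbf r=0$ and ends in an $S$ wave, so the total number of relative coordinates and momenta in the vertices is even.

At NNLO, the term of order $1/\lambda^2$ thus comes from two Coulomb exchanges. The term of order $1/\lambda$ comes from one Coulomb exchange and one other $O(\alpha_S)$ correction. Nothing else is power enhanced.

The octet pair couples to ultrasoft gluons through its total charge, which commutes with its internal Hamiltonian [14,17]. Let it be created at time $0$ and become a singlet at time $T$. The amplitude for an ultrasoft final state $|k\ldots\rangle$ is

$$
\mathcal M\propto\sum_{X=M,E}V_X^i\int_0^\infty\! dT\,f_X(T)\,
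\langle k\ldots|F_X^{i,c}(Tv)\,U_v^{cc'}(T,0)\,d^{c'a'b'}U_n^{a'a}U_{\bar n}^{b'b}|0\rangle .
\tag{3}
$$

Here $\mathbf F_M=g\mathbf B$ and $\mathbf F_E=g\mathbf E$. The $U$'s are adjoint Wilson lines along $v=(1,\mathbf 0)$ and along the incoming directions $n,\bar n=(1,\pm\hat{\mathbf z})$. Without Coulomb exchange, $f_X=1$.

The hard vertices are those of QED [10]. In terms of polarization vectors,

$$
\mathbf V_M=[(\mathbf e_1\times\mathbf e_2)\cdot\hat{\mathbf z}]\,\mathbf e_{\mathcal Q}^*,\qquad
\mathbf V_E=(\mathbf e_{\mathcal Q}^*\cdot\mathbf e_2)\mathbf e_1+(\mathbf e_{\mathcal Q}^*\cdot\mathbf e_1)\mathbf e_2+(\mathbf e_1\cdot\mathbf e_2)(\mathbf e_{\mathcal Q}^*\cdot\hat{\mathbf z})\hat{\mathbf z}.
$$

They have opposite symmetry under $\mathbf e_1\leftrightarrow\mathbf e_2$ and do not interfere for unpolarized beams. The spin sums $H_X^{ij}=\frac14\sum V_X^iV_X^{j*}$, and their contractions $w_X$ with $\delta^{ij}-\hat k^i\hat k^j$, are

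$$
H_M=\tfrac12\,\mathrm{diag}(1,1,1),\quad H_E=\tfrac12\,\mathrm{diag}(3,3,1),\qquad w_M=1,\quad w_E=2+\cos^2\theta .
\tag{4}
$$

The sum $w_M+w_E$ reproduces the soft limit of Eq. (1).

**3.** We first keep only Coulomb exchange. The singlet and octet Hamiltonians are $h_j=-\nabla^2/m-C_j\alpha_S/r$, with $C_1=4/3$ and $C_8=-1/6$. Let $R(r)$ be the regular $S$-wave solution of $h_1R=ER$ with $R(0)=1$. The short-distance coefficient of Ref. [2] corresponds to $E=0$, with $R$ expanded in $\alpha_S$. We keep $E$ general for later use.

Equation (3) multiplies the two Born amplitudes by $a_X=-i\omega\int_0^\infty dT\,e^{i\omega T}f_X(T)$. With $G=(h_8-E-\omega-i0)^{-1}$, these factors are

$$
a_M=-\omega\!\int\! d^3r\,R(r)\,G(\mathbf r,0),\qquad
\delta^{ij}a_E=-\omega\!\int\! d^3r\,R(r)\,r^i\,\partial'_jG(\mathbf r,\mathbf r')\big|_{\mathbf r'=0}.
\tag{5}
$$

Define $\kappa=\sqrt{-m(E+\omega)-i0}$, $\nu_j=mC_j\alpha_S/(2\kappa)$, $\gamma=\sqrt{-mE}/\kappa$ and $Q=(t+1)/(t-1)$. The standard integral representations of the $S$- and $P$-wave Coulomb Green functions are

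$$
G(\mathbf r,0)=\frac{m\kappa}{4\pi}\int_1^\infty\! dt\,e^{-\kappa rt}Q^{\nu_8},\qquad
\partial'_jG\big|_{\mathbf r'=0}=r_j\frac{m\kappa^3}{8\pi}\int_1^\infty\! dt\,e^{-\kappa rt}(t^2-1)Q^{\nu_8}.
$$

We integrate at $\mathrm{Re}\,\kappa>0$ and then continue. The Laplace transform $\phi(t)=\kappa^2\int_0^\infty dr\,rR\,e^{-\kappa rt}$ obeys $[(t^2-\gamma^2)\phi]'=2\nu_1\phi$, with $\phi\to t^{-2}$ at large $t$. Hence

$$
\phi=\frac1{t^2-\gamma^2}\left(\frac{t-\gamma}{t+\gamma}\right)^{\nu_1/\gamma},
$$

$$
a_M=-(1-\gamma^2)\int_1^\infty\! dt\,Q^{\nu_8}\phi',\qquad
a_E=-\frac{1-\gamma^2}{6}\int_1^\infty\! dt\,(t^2-1)Q^{\nu_8}\phi'''.
\tag{6}
$$

At $E=0$, $\phi=t^{-2}e^{-2\nu_1/t}$.

To expand Eq. (6), set $x=1/t$. For $j=1,2,3,4$ the integrals $\int_0^1dx\,x^j\ln Q$ equal $1$, $(1+2\ln2)/3$, $2/3$ and $(3+4\ln2)/10$. We also need $\int_0^1dx\,x\ln^2Q=4\ln2$ and $\int_0^1dx\,(x-x^3)\ln^2Q=(4\ln2-1)/3$. To second order,

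$$
\begin{aligned}
a_M&=1+2(\nu_8-\nu_1)+(\nu_8-\nu_1)(4\nu_8\ln2-2\nu_1),\\
a_E&=1+\tfrac43(\nu_8-2\nu_1)+\tfrac{10}3\nu_1^2-\tfrac23(1+8\ln2)\nu_1\nu_8+\tfrac23(4\ln2-1)\nu_8^2+\tfrac23\gamma^2 .
\end{aligned}
\tag{7}
$$

At $E=0$ the parameters $\nu_j=iC_j\alpha_S/(2\lambda)$ are imaginary. The first-order term is therefore a phase:

$$
a_X=1-ir_X\frac{\alpha_S}{\lambda}+\dots,\qquad r_M=C_1-C_8=\frac32,\qquad r_E=\frac23(2C_1-C_8)=\frac{17}9 .
\tag{8}
$$

This is why no power singularity appears at NLO. More generally, $|a_X|^2$ is even in $\alpha_S$:

$$
|a_X|^2=1+\sum_{j\ge1}c_X^{(j)}\left(\frac{\alpha_S^2m}{\omega}\right)^j .
\tag{9}
$$

Equation (7) gives

$$
\begin{aligned}
c_M^{(1)}&=(2\ln2-1)(C_1-C_8)C_8=\frac14-\frac{\ln2}2,\\
c_E^{(1)}&=\frac{C_1^2+(24\ln2-13)C_1C_8+(7-12\ln2)C_8^2}9=\frac{175}{324}-\frac{17}{27}\ln2 .
\end{aligned}
\tag{10}
$$

**4.** We turn to the term of order $\alpha_S^2/\lambda$. It has the form of an NLO correction to the interference between the amplitudes with zero and one Coulomb exchange.

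In $4-2\epsilon$ dimensions, one exchange produces real multiples of $(-\Omega-i0)^{-1/2-\epsilon}$, where $\Omega>0$ is an intermediate energy of the pair. Every real-virtual interference, in every partonic channel, is therefore proportional to $\sin\pi\epsilon$. The same factor multiplies the mass-factorization counterterms and the real part of the virtual correction. Their poles cancel as in any NLO calculation, so their sum vanishes as $\epsilon\to0$. Only the imaginary part of the virtual correction to $gg\to\mathcal Qg$ remains.

Hard loops multiply both interfering amplitudes by the same factors, and their phases drop out. The soft loop multiplies both potentials by $1+\frac{\alpha_S}{4\pi}[\beta_0\ln(\mu^2r^2)+\text{const}]$, where $\beta_0=11-\frac23n_f$. By scaling, the radial integral turns this logarithm into $\ln(\mu^2/\kappa^2)$ plus a real constant. The Coulomb term thus gains the relative phase

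$$
\alpha_S\beta_0/4 .
\tag{11}
$$

The ultrasoft loop distinguishes the two amplitudes because $f_X\propto T^p$, with $p=0$ for no exchange and $p=\frac12$ for one. Exchanges between $n$ and $\bar n$ are scaleless. Use $f^{a'ac}d^{a'bc}=0$ and $\mathbf T_n\cdot\mathbf T_v=\mathbf T_{\bar n}\cdot\mathbf T_v=-N/2$. The correction then becomes the average of two copies of a simpler problem, in which a single adjoint line $\mathcal C$ arrives along $n$ or $\bar n$ and continues along $v$. The copies differ by $\theta\to\pi-\theta$. Our angular integrals are symmetric, so we keep the first.

We use the metric $(-+++)$ and $D=\partial+A$, and write $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$ and $(aF)_\mu=a^\nu F_{\nu\mu}$. The outgoing gluon, with real polarization $e=(0,\mathbf e)$, is treated as a background field $Fe^{-ik\cdot x}$ with $F=k\wedge e/\omega$. To first order in an on-shell plane wave, the background Feynman-gauge propagator is [18]

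$$
g^2\Big[\eta_{\mu\nu}\Delta_1U(x,x')+2\Delta_2\!\int_0^1\! du\;\mathrm{ad}F_{\mu\nu}(x'+uz)\Big],\qquad
\Delta_1=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}(z^2+i0)^{1-\epsilon}},\quad\Delta_2=-\frac{z^2\Delta_1}{4\epsilon}.
$$

Here $z=x-x'$ and $U$ is the straight Wilson line.

We contract $\mathcal C$ with itself and with the field strength at $x=Tv$. The tadpole is scaleless. After using $\partial_\mu\Delta_2=-z_\mu\Delta_1/2$ and the Bianchi identity, the correction is

$$
\begin{aligned}
\frac{\delta F}{g^2N}={}&-F(x)\int_{x_1>x_2}\!dx_1\!\cdot dx_2\,\Delta_1(x_1-x_2)+\int_{\mathcal C}\Phi\;\partial\Delta_1\wedge dx'\\
&+\int_{\mathcal C}\int_0^1\!du\,\Big\{\Delta_1\big[u\,(zF)\wedge dx'+z\wedge(dx'F)\big]-2u\Delta_2\;dx'\!\cdot\partial F\Big\}.
\end{aligned}
\tag{12}
$$

In the second line $F$ is evaluated at $x'+uz$. The quantity $\Phi$ is the flux through the triangle $x'\to0\to x$ when $x'$ lies on the $n$ line, and is zero otherwise.

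Put $z=\zeta Tv$ on the $v$ line and $z=T[v+(w-1)n/2]$ on the $n$ line, so that $z^2=-wT^2$ there. Define

$$
\tau=s^2=\sin^2\frac\theta2,\qquad \bar u=1-u,\qquad \rho=u+\tau\bar u,\qquad b=1+p+2\epsilon,\qquad \bar\alpha=\frac{\alpha_SN}{2\pi}.
$$

The plane wave at $x'+uz$ is $e^{i\omega T(1-\bar u\zeta)}$ on the $v$ line and $e^{i\omega T(\rho-\tau\bar uw)}$ on the $n$ line.

We need $A(p)=\int dT\,T^p\,\delta F\big/\!\int dT\,T^pe^{i\omega T}$. We perform the $T$ integral and integrate the $\Delta_2$ term by parts in $\zeta$ and $w$. The two boundary terms at the cusp cancel. Apart from a factor $\Gamma(1-\epsilon)(\pi\mu^2/\omega^2)^\epsilon$,

$$
\begin{aligned}
A(p)={}&\bar\alpha\,e^{2\pi i\epsilon}\frac{\Gamma(b)}{\Gamma(1+p)}\bigg\{\frac F{2\epsilon^2}+\frac F{\epsilon(1-2\epsilon)}\\
&+\int_0^1\!du\bigg[\,2\int_0^1\!\frac{d\zeta\,\zeta^{2\epsilon-1}}{(1-\bar u\zeta)^b}\Big(\frac u{\bar u}F+\bar u\,v\wedge e\Big)\\
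&\qquad+\int_1^\infty\!\frac{dw\,w^{\epsilon-1}}{(\rho-\tau\bar uw+i0)^b}\Big(\frac u{\bar u}F-u\,n\wedge e-v\wedge(nF)-\frac{\bar u(w-1)}2\,n\wedge(nF)\Big)\bigg]\\
&-(1-\epsilon)\,e_z\,v\wedge n\int_1^\infty\!dw\,w^{\epsilon-2}(w-1)\int_{u_1+u_2<1}\frac{du_1du_2}{[u_1-\tau u_2(w-1)+i0]^b}\bigg\},
\end{aligned}
\tag{13}
$$

where $u_{1,2}\ge0$.

The imaginary part follows from the poles alone. Split $\int_1^\infty dw=\int_0^\infty dw-\int_0^1dw$. All denominators are positive for $w<1$, while

$$
\int_0^\infty\!\frac{dw\,w^{\epsilon+j-1}}{(\rho-cw+i0)^b}=\rho^{-b}\Big(\frac{e^{i\pi}c}\rho\Big)^{-\epsilon-j}\frac{\Gamma(\epsilon+j)\Gamma(b-\epsilon-j)}{\Gamma(b)} .
\tag{14}
$$

Hence $A=e^{\pi i\epsilon}A_1+e^{2\pi i\epsilon}A_2$ with $A_{1,2}$ real, where $A_1$ collects the integrals (14). The $p$-dependent poles are

$$
A_1\supset\frac{\bar\alpha}\epsilon\,[P(p)+\delta_{p0}J],\qquad A_2\supset-\frac{\bar\alpha}\epsilon P(p),
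$$

with $\psi=\Gamma'/\Gamma$ and

$$
\begin{aligned}
P(p)&=F\Big[-\psi(1+p)+\int_0^1\!du\,\frac{u\rho^{-1-p}-1}{\bar u}\Big]-\int_0^1\!du\,\rho^{-1-p}K,\\
K&=u\,n\wedge e+v\wedge(nF)-\tfrac12\bar u\,n\wedge(nF)+\bar u\,e_z\,v\wedge n,\qquad J=\frac{n\wedge(nF)}{2\tau}.
\end{aligned}
\tag{15}
$$

The last term of $K$ comes from the flux term, whose residue at $w=0$ is the total derivative $\partial_{u_2}[u_2(u_1+\tau u_2)^{-b}]$.

The pole $J/\epsilon$ comes from $j=1$ in Eq. (14) and reflects the limit $T\to0$. Its counterpart is the collinear loop, in which an incoming gluon splits in two, the final gluon is radiated, and both collinear gluons enter the hard vertex. That loop depends only on the spacelike invariant $\hat t$ or $\hat u$, and is real. It carries no Coulomb enhancement at two loops, because the accompanying potential loop would be scaleless.

Since $\mathrm{Im}A=\pi\epsilon A_1+2\pi\epsilon A_2$ as $\epsilon\to0$, we obtain

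$$
\mathrm{Im}\,[A(\tfrac12)-A(0)]=-\pi\bar\alpha\,[P(\tfrac12)-P(0)+J].
\tag{16}
$$

To sum over polarizations, take $\mathbf k$ in the $xz$ plane. The electric and magnetic parts of $a\wedge b$ are $a^0\mathbf b-b^0\mathbf a$ and $\mathbf a\times\mathbf b$. Those of $F$ lie along $\hat{\mathbf y}$ or $\mathbf e_\parallel=(\cos\theta,0,-\sin\theta)$. Using $(nF)=-2\tau e-e_zk/\omega$, replacing $F$ by $K$ or $J$ acts on these vectors as

$$
K:\ \hat{\mathbf y}\to(\rho-2\tau)\hat{\mathbf y},\ \ \mathbf e_\parallel\to\rho\,\hat{\mathbf x};\qquad\quad
J:\ \hat{\mathbf y}\to\mp\hat{\mathbf y},\ \ \mathbf e_\parallel\to\pm\hat{\mathbf x}.
$$

The upper sign is electric and the lower sign magnetic.

The integrals over $u$ of $\rho^{-1/2}$, $\rho^{-1}$ and $\rho^{-3/2}$ are $2/(1+s)$, $-\ln\tau/(1-\tau)$ and $2/[s(1+s)]$. The coefficient of $\pi\bar\alpha F$ in Eq. (16) is

$$
d=2-2\ln2-\int_0^1\!du\,\frac u{\bar u}(\rho^{-3/2}-\rho^{-1})
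=2-4\ln2+2\ln(1+s)+\frac{2s}{1+s}+\frac{\tau\ln\tau}{1-\tau}.
\tag{17}
$$

Contracting Eq. (16) with $H_X$ and the Born field gives $\pi\bar\alpha\chi_X$, where

$$
\chi_M=3-4\ln2+2\ln(1+s)-2s,\qquad \chi_E=3\chi_M+6\tau-d\,\sin^2\theta .
\tag{18}
$$

A relative phase $\varphi$ in the Coulomb term (8) changes the rate by $2r_X\alpha_S\varphi/\lambda$. Equations (9), (11) and (18) therefore give the complete power-enhanced NNLO correction:

$$
W^{\rm NNLO}=\alpha_S^2\sum_{X=M,E}\left[\frac m\omega\,c_X^{(1)}w_X+\sqrt{\frac m\omega}\;r_X\Big(\frac{\beta_0}2w_X+N\chi_X\Big)\right].
\tag{19}
$$

Symmetrization under $\theta\to\pi-\theta$ is understood. For a quarkonium with zero spin projection on the beam axis, both $H_X$ become $\frac12\mathrm{diag}(0,0,1)$. Equation (19) then holds with $w_X=\frac12\sin^2\theta$ and $\chi_X=\frac12d\sin^2\theta$.

**5.** At NLO there is no power enhancement, and the leading term is $L^3$. Three logarithms require one gluon on the rapidity plateau and a second that is both soft and collinear. Equation (3) with $f_X=1$ therefore applies.

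Consider first the virtual correction. Averaged over $n$ and $\bar n$, the double-logarithmic part of Eq. (13) on the plateau is $-\bar\alpha F(\mu^2/p_T^2)^\epsilon/(2\epsilon^2)$. The hard vertex contributes $-\bar\alpha(\mu^2/M^2)^\epsilon/\epsilon^2$. The relative correction to the rate is thus

$$
-\frac{\alpha_SN}{\pi\epsilon^2}\left[\Big(\frac{\mu^2}{M^2}\Big)^\epsilon+\frac12\Big(\frac{\mu^2}{p_T^2}\Big)^\epsilon\right].
\tag{20}
$$

For two real gluons with $\eta_1-\eta_2\gg1$, we evaluate Eq. (3) in the gauge $v\cdot A=0$. Either gluon can make the transition. The three-gluon vertex supplies the eikonal emission from that gluon, and color conservation leaves

$$
\mathcal M(1,2)=2g\left[\frac{\mathbf e_{1T}\cdot\mathbf k_{1T}}{k_{1T}^2}\,\mathbf T_n^{c_1}\mathcal M(2)-\frac{\mathbf e_{2T}\cdot\mathbf k_{2T}}{k_{2T}^2}\,\mathbf T_{\bar n}^{c_2}\mathcal M(1)\right],
$$

where $\mathcal M(i)\propto d^{abc_i}$ and $\mathbf e_{iT}$ are the light-cone polarizations of the two final gluons. The two terms can be equally large. Their interference vanishes, however, because $\mathbf T_n$ commutes with $\mathbf T_{\bar n}$ and $\mathbf T_n^cd^{abc}=0$. The extra gluon is therefore emitted independently, with density $\alpha_SN\,d\eta\,d^2l/(\pi^2l^2)$.

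Deviations from this density are confined to rapidity intervals of order one. They cancel the second term of Eq. (20) and leave at most $L^2$. The first term of Eq. (20) subtracts the singularity at $l=0$. The Born factor $L$ then receives the correction

$$
\frac{\alpha_SN}\pi\int_{l<M}\frac{d^2l}{\pi l^2}\ln\frac{M^2}{l^2}\left[\ln\frac{M^2}{(\mathbf p_T-\mathbf l)^2}-L\right]
=\frac{\alpha_SN}\pi\int_0^L\!d\ell\;\ell\,(\ell-L)=-\frac{\alpha_SN}{6\pi}L^3 .
\tag{21}
$$

We used the fact that the azimuthal average of $\ln(\mathbf p_T-\mathbf l)^2$ is $\ln\max(p_T^2,l^2)$.

**6.** We can now give the cross sections. In Eq. (2), $d\eta=d\theta/\sin\theta$ and $\omega=p_T/\sin\theta$. The $m/\omega$ term is therefore integrated with $d\theta$. The $\sqrt{m/\omega}$ term is integrated with $d\theta/\sqrt{\sin\theta}$, whose total weight is $I=\Gamma(1/4)^2/\sqrt{2\pi}$. The total partonic cross section needs the measure $d\cos\theta$. In both cases $\langle\tau\rangle=\frac12$, and the other normalized averages are:

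| Measure | $\langle\sin^2\theta\rangle$ | $\langle s\rangle$ | $\langle\ln(1+s)\rangle$ | $\langle d\,\sin^2\theta\rangle$ |
|---|---|---|---|---|
| $d\theta/\sqrt{\sin\theta}$ | $\frac13$ | $\frac\pi I$ | $\frac\pi4-\frac{\ln2}2$ | $\frac43-\frac{2\pi}3-\frac{10}3\ln2+\frac{16\pi}{3I}$ |
| $d\cos\theta$ | $\frac23$ | $\frac23$ | $\frac12$ | $\frac{19}9-\frac83\ln2$ |

The first row reduces to Beta integrals in $\tau$. For the logarithm, write $\ln(1+s)=\frac12\ln(1-\tau)+\mathrm{artanh}\,s$ and sum the series of the second term. For the last column, also use $\langle f\sin^2\theta\rangle=\frac13\langle f\rangle+\frac23\langle f'(\theta)\sin\theta\cos\theta\rangle$.

For $p_T\to0$ at fixed $S$ and $y$, the spectrum through NNLO is

$$
\boxed{\;
\frac{d\sigma}{dy\,dp_T^2}=\sigma_0\,x_1g(x_1)\,x_2g(x_2)\left\{L+O(1)-\frac{\alpha_S}{2\pi}\big[L^3+O(L^2)\big]
+\alpha_S^2\left[K_1\frac m{p_T}+K_{1/2}\sqrt{\frac m{p_T}}+\dots\right]\right\}\;}
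\tag{22}
$$

The dots grow at most as a power of $L$. The coefficients are

$$
\begin{aligned}
K_1&=\frac{\pi\,(1037-1344\ln2)}{2592}\simeq0.128,\\
K_{1/2}&=\frac{\Gamma(1/4)^2}{432\sqrt{2\pi}}\,\big(353\beta_0+7986+1569\pi-9570\ln2\big)-\frac{659\pi}{36}\simeq4.285\,\beta_0+18.75 .
\end{aligned}
\tag{23}
$$

The NLO spectrum thus becomes negative at sufficiently small $p_T$, for every collider energy and every fixed choice of scales. The NNLO spectrum diverges in the opposite direction. Its singularities are integrable, and no resummation of logarithms can generate them.

For the total $gg$ cross section, let $\delta=1-M^2/\hat s\simeq\omega/m$. Then $\hat\sigma^{\rm LO}\simeq\frac56\sigma_0M^2\delta$, and the NNLO correction is

$$
\frac{\Delta\hat\sigma^{\rm NNLO}}{\hat\sigma^{\rm LO}}=\alpha_S^2\left[\frac{734-957\ln2}{1620\,\delta}+\frac{319\beta_0+6736-7656\ln2}{360\sqrt\delta}+\text{logarithms}\right].
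\tag{24}
$$

Unlike the LO and NLO cross sections, the NNLO one does not vanish at threshold. For $n_f=4$ the two coefficients are $0.0436$ and $11.35$. With $\alpha_S=0.2$, these terms are as large as the Born term at $\delta=0.2$. This only indicates their size, since the omitted logarithms need not be small there.

At relative order $\alpha_S^{2j}$, for any $j\ge1$, the leading power inside the braces of Eq. (22) is

$$
\frac14\Big(\frac{\alpha_S^2m}{p_T}\Big)^j\int_0^\pi\! d\theta\,\sin^{j-1}\theta\,\big[c_M^{(j)}+(2+\cos^2\theta)\,c_E^{(j)}\big],
\tag{25}
$$

with coefficients generated by Eq. (6). At odd orders $k$, the term $(\alpha_S\sqrt{m/p_T})^k$ cancels.

The fixed-order expansion therefore fails at $p_T\sim m\alpha_S^2$, where the binding energy also matters. For a Coulombic $nS$ level, both effects are summed by setting $E=-mC_1^2\alpha_S^2/(4n^2)$, that is $\nu_1=n\gamma$, in Eq. (6). Matched to Eq. (1), the result is

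$$
\frac{d\hat\sigma^{\rm res}}{d\hat t}=\frac{d\hat\sigma^{\rm LO}}{d\hat t}\;\frac{|a_M|^2+(2+\cos^2\theta)|a_E|^2}{3+\cos^2\theta},\qquad
\omega=\frac{\hat s-M^2}{2M},\quad\cos\theta=\frac{\hat u-\hat t}{\hat u+\hat t}.
\tag{26}
$$

This expression is non-negative and tends to the Born result for $\omega\gg|E|$. Since $h_8\ge0$ and $E<0$, the Green function in Eq. (5) is regular at $\omega=0$, so $a_X=O(\omega)$. The plateau in Eq. (2) is then cut off at $\omega\sim|E|$. The spectrum has a finite limit at $p_T=0$, in which $L$ is replaced by $\ln(M^2/E^2)+O(1)$.

The calculation passes four analytic checks.

First, $a_M$ must equal one if $C_8=C_1$, because $R$ is then an eigenfunction of $h_8$. For the $1S$ state, $a_E$ must equal one if $C_8=2C_1$, because $r^iR$ is then a $2P$ eigenfunction of $h_8$ with the same energy. Equation (7) satisfies both conditions.

Second, the poles of the electric part of Eq. (13), averaged over the beams and apart from $J$, are $-\bar\alpha[(\mu^2/p_T^2)^\epsilon/(2\epsilon^2)-1/(2\epsilon)]$. The last term cancels the heavy-octet pole of the hard vertex, and the total has the universal form for three gluons [19]. The magnetic part differs by $-\bar\alpha/(2\epsilon)$, as the anomalous dimension of the chromomagnetic operator requires.

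Third, $\mathrm{Im}A(0)$ can be tested by unitarity. Up to a $\theta$-independent multiple of the Born term, Eqs. (13) and (14) give for its electric part, in units of $\pi\bar\alpha$,

$$
\hat{\mathbf y}\to\frac{\ln\tau}{1-\tau}\,\hat{\mathbf y},\qquad\mathbf e_\parallel\to\frac{\cos\theta\,\ln\tau}{1-\tau}\,\mathbf e_\parallel+2\hat{\mathbf x}.
$$

In the corresponding cut, a gluon $k'$ is radiated by the incoming line and rescatters into $k$. This cut is proportional to

$$
-\int\frac{d\Omega'}{2\pi}\;\frac{\mathbf e\cdot(\hat{\mathbf z}-\hat k'_z\hat{\mathbf k}')}{1-\hat k'_z}\;\frac{\hat{\mathbf k}-\hat{\mathbf k}'}{1-\hat{\mathbf k}\cdot\hat{\mathbf k}'} .
$$

Both expressions have the component $-2e_z$ along $\hat{\mathbf k}$. Both have the polarization trace $2\ln\tau+2\cos\theta+\text{const}$.

Finally, setting $C_1=C_8=1$ and reversing the sign of $\omega$ gives orthopositronium decay. Equations (4) and (7) then multiply the soft-photon spectrum by $1-\frac{14}{15}\alpha\sqrt{m/\omega}$, in agreement with Ref. [12].

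**7.** In summary, we have extended the color-singlet $^3S_1$ hadroproduction cross section beyond NLO in the low-$p_T$ region that Ref. [2] excluded. Equations (22)–(24) contain every power-enhanced NNLO term at small $p_T$ and at threshold. Equations (25) and (26) give the leading powers at all orders and their sum.

These are asymptotic results, derived by the expansion by regions. They do not give the NNLO cross section at $p_T\sim M$, or its purely logarithmic terms. Equation (26) assumes a weakly coupled bound state and does not resum Sudakov logarithms, so for charmonium it is only qualitative. The fixed-order coefficients need no assumption about the bound state, and they provide analytic limits for a future complete NNLO calculation.
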